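\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\f{\frac}
\def\bi{\binom}
\def\Z{\mathbb Z}
\def\s{\mathbf s}
\def\m{\mathbf m}
\def\v{\mathbf v}
\def\e{\mathbf e}

\begin{document}

\title{On $q$-analogues of the nine rational Zeilberger-type series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Krattenthaler and Sun gave an infinite product $q$-analogue of one
Zeilberger-type series for $\pi^2$, and left open the problem of finding
$q$-analogues of the similar series conjectured by Z.-W.~Sun. We solve this
problem for all five of Sun's series, and we treat the other known rational
series of this type as well. For each series with a sum in $\mathbb Q\pi^2$,
including Zeilberger's $\sum_{k\ge1}(21k-8)/(k\binom{2k}k)^3=\pi^2/6$,
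the sum of the $q$-analogue is an eta quotient, up to a power of $q$.
For the remaining series it is a Lambert-type series.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $|q|<1$. We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ for
$n=0,1,\ldots,\infty$, and
$$(a,b;q)_n=(a;q)_n(b;q)_n,\qquad f_m=(q^m;q^m)_\infty .$$
We also need the constants $K=\sum_{k\ge1}(\f k3)k^{-2}$ and
$G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$, where $(\f k3)$ is the Legendre symbol.

The series
\begin{equation}\label{c21}
\sum_{k=1}^\infty\f{21k-8}{k^3\bi{2k}k^3}=\f{\pi^2}6
\end{equation}
of Zeilberger \cite{Z} and the series
\begin{equation}\label{c16}
\sum_{k=1}^\infty\f{(3k-1)16^k}{k^3\bi{2k}k^3}=\f{\pi^2}2
\end{equation}
of Guillera \cite{Gu08} have the shape of a Ramanujan series for $1/\pi$ turned
upside-down. Nine such series with rational terms are known, and Guillera and
Rogers \cite{GR} proved all of them by one method. Five were conjectured by Sun
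\cite[Conjecture~1.4]{Sun}:
\begin{align}
\sum_{k=1}^\infty\f{(10k-3)8^k}{k^3\bi{2k}k^2\bi{3k}k}&=\f{\pi^2}2,\label{c10}\\
\sum_{k=1}^\infty\f{(11k-3)64^k}{k^3\bi{2k}k^2\bi{3k}k}&=8\pi^2,\label{c11}\\
\sum_{k=1}^\infty\f{(35k-8)81^k}{k^3\bi{2k}k^2\bi{4k}{2k}}&=12\pi^2,\label{c35}\\
\sum_{k=1}^\infty\f{(15k-4)(-27)^{k-1}}{k^3\bi{2k}k^2\bi{3k}k}&=K,\label{c15}\\
\sum_{k=1}^\infty\f{(5k-1)(-144)^k}{k^3\bi{2k}k^2\bi{4k}{2k}}&=-\f{45}2K.\label{c5}
\end{align}
The last two of the nine are
\begin{align}
\sum_{k=1}^\infty\f{(4k-1)(-64)^k}{k^3\bi{2k}k^3}&=-16G,\label{c4}\\
\sum_{k=1}^\infty\f{(3k-1)(-8)^k}{k^3\bi{2k}k^3}&=-2G.\label{c3}
\end{align}

Hou, Krattenthaler and Sun \cite{HKS} found two $q$-analogues of \eqref{c16}.
One of them can be written as
\begin{equation}\label{HKS}
\sum_{n=0}^\infty q^{n(n+1)/2}(1-q^{3n+2})
\f{(q;q)_n^3(-q;q)_n}{(q;q^2)_{n+1}^3}=\f{f_2^8}{f_1^4}.
\end{equation}
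They noted that they were unable to find $q$-analogues of Sun's series.
Other proofs and variants for \eqref{c16} appear in \cite{Ca,HM,HS,Wei}.
For \eqref{c21}, $q$-analogues were given by Hessami Pilehrood and Hessami
Pilehrood \cite{HP} and by Campbell \cite{Ca}; in these the sum is a Lambert
series and not a product. Chen and Chu \cite{CC} and Au \cite{Au} obtained
$q$-analogues of many other series related to $\pi$, and Au's include a large
number of Ramanujan-type series for powers of $1/\pi$.

Here we give $q$-analogues of all eight series other than \eqref{c16}. Our first
theorem, together with \eqref{HKS}, shows that each of the five series for
$\pi^2$ has a $q$-analogue whose sum is an infinite product.

With $u=q^n$ and $w=q^{3n+2}$, define the polynomials
\begin{align*}
A_n&=(1+qu+q^2u^2)(1-q^4u^6)+q^2u^3(1-q^2u^2),\\
B_n&=1+qu+q^2u^2+q^3u^4-q^4u^5-q^5u^7-q^6u^8-q^7u^9,\\
C_n&=(1+qu)(1+q^2u^3)^2(1+q^2u^4)(1-q^3u^4)\\
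&\qquad+qu^2(1-qu)(1+qu^2+q^2u^4)(1+q^5u^6),\\
E_n&=(1+w+w^2)\big(1+(1+q)w+(q^{-1}+1+q)(w^2-w^3)-(1+q^{-1})w^4-w^5\big),\\
H_n&=1+(1+q)(w-w^2)-qw^3.
\end{align*}

\begin{theo}\label{Th1}
The series \eqref{c21}, \eqref{c10}, \eqref{c11} and \eqref{c35} have the
following $q$-analogues, valid for $|q|<1$:
\begin{gather}
\sum_{n=0}^\infty q^{3n(n+1)}
\f{(q^3;q^3)_n^3(-q^3;q^3)_{2n}\,E_n}
{(q^3;q^6)_{n+1}^3(-q^3;q^3)_{n+1}(-q,-q^2;q^3)_{n+1}^2}
=\f{f_1^2f_6^{12}}{f_2^4f_3^6},\label{q21}\\
\sum_{n=0}^\infty q^{3n(n+1)/2}
\f{(q;q)_{n+1}(q^2;q^2)_n^2(q^4;q^4)_n\,A_n}
{(q;q)_{3n+3}(q;q^2)_{n+1}(-q;q^2)_{n+1}^2}
=\f{f_4^8}{f_2^4},\label{q10}\\
\sum_{n=0}^\infty q^{n(n+1)/2}
\f{(q;q)_{n+1}(-q;q)_n^2(q^4;q^4)_n^3\,B_n}
{(q;q)_{3n+3}(q;q^2)_{n+1}(-q;q^2)_{n+1}^3}
=\f{f_4^8}{f_2^4},\label{q11}\\
\sum_{n=0}^\infty q^{n(n+1)}
\f{(q;q)_n^2(q^3;q^3)_n^2(q^3;q^3)_{2n}(-q;q)_{2n}(-q;q)_{2n+1}\,C_n}
{(1+q^{n+1})(q;q)_{2n}(q;q)_{4n+3}(-q,-q^2;q^3)_{n+1}^2}
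=\f{f_3^3f_6^3}{f_1f_2}.\label{q35}
\end{gather}
\end{theo}

\begin{theo}\label{Th2}
The series \eqref{c15}--\eqref{c3} have the following $q$-analogues, valid for
$|q|<1$:
\begin{equation}\label{q15}
\sum_{n=0}^\infty(-1)^nq^{3n(n+1)/2}
\f{(q^3;q^3)_n^5\,H_n}{(1+q^{3n+3})(q;q)_{3n+2}(q^3;q^3)_{2n+1}}
=\sum_{k=1}^\infty\Big(\f k3\Big)\f{q^{k-1}}{(1-q^k)^2},
\end{equation}
\begin{multline}\label{q5}
\sum_{n=0}^\infty(-1)^nq^{n(n+3)/2}(1-q^{5n+4})
\f{(q;q)_n(q^3;q^3)_n^2(-q;q^2)_n(-q^2;q^2)_{n+1}}
{(q;q^2)_{n+1}(q;q^2)_{2n+2}(-q^3;q^3)_{n+1}}\\
=\sum_{k\ge1,\ k\ \mathrm{odd}}\Big(\f k3\Big)\f{q^{k-1}}{(1-q^k)^2},
\end{multline}
\begin{align}
\sum_{n=0}^\infty(-1)^nq^{n(n+1)}(1-q^{4n+3})\f{(q^2;q^2)_n^3}{(q;q^2)_{n+1}^3}
&=\sum_{k=0}^\infty(-1)^kq^{k(k+2)}\f{1+q^{2k+1}}{(1-q^{2k+1})^2},\label{q4}\\
\sum_{n=0}^\infty(-1)^nq^{3n(n+1)/2}(1-q^{3n+2})\f{(q;q)_n^3}{(q;q^2)_{n+1}^3}
&=\sum_{k=0}^\infty(-1)^kq^{k(k+2)}\f{1+q^{2k+1}}{(1-q^{2k+1})^2}.\label{q3}
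\end{align}
\end{theo}

These are $q$-analogues in the same sense as \eqref{HKS}. Multiply an identity by
$(1-q)^2$ and let $q\to1^-$. The quotients of $A_n,B_n,C_n,E_n,H_n$ by $1-q$ tend to
$$2(10n+7),\quad 2(11n+8),\quad 2(35n+27),\quad 6(21n+13),\quad 15n+11.$$
It follows that the $n$th summand tends to $\kappa$ times the term $k=n+1$ of the
classical series, with $\kappa$ as in the table below. The right side tends to
$\kappa$ times the classical sum.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
\text{identity}&\eqref{q21}&\eqref{q10}&\eqref{q11}&\eqref{q35}&
\eqref{q15}&\eqref{q5}&\eqref{q4}&\eqref{q3}\\ \hline
\kappa&\f1{18}&\f18&\f1{128}&\f1{162}&1&-\f1{18}&-\f18&-1\\
\text{limit}&\f{\pi^2}{108}&\f{\pi^2}{16}&\f{\pi^2}{16}&\f{2\pi^2}{27}&K&\f54K&2G&2G
\end{array}$$
To get the last row, write the products as Lambert series by
\eqref{P2}--\eqref{P3} below, and note that $q^{k-1}(1-q)^2/(1-q^k)^2$ is at most
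$1/k^2$ and tends to $1/k^2$.

The proofs use sums that are independent of a lattice path, as in \cite{Z}, and
the iteration of inhomogeneous recurrences, as in the work of Chu and Zhang
\cite{CZ} and Chu \cite{Chu}. The term $V$ in Section~\ref{sec2} is a symmetric form of the
WZ seed attached to Jackson's ${}_8\phi_7$ sum. That seed, and the device of putting
some of its parameters in geometric progression, are used systematically by Au
\cite{Au}. Our parameters for \eqref{q21} were suggested by Au's $q$-analogue, in
base $q^{6}$, of Ramanujan's series with the factor $42n+5$. Those for
\eqref{q35} and \eqref{q5} were suggested by a cubic $q$-WZ pair of Guillera
\cite{Gu18}. As far as we know, Theorem~\ref{Th1} and \eqref{q5} are new.
The easier identities \eqref{q15}, \eqref{q4} and \eqref{q3} need only recurrences of the kind
considered in \cite{Chu}, and may be implicit there.

Section~\ref{sec2} sets up the recurrence and proves Theorem~\ref{Th1}, and
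Section~\ref{sec3} proves Theorem~\ref{Th2}. Both sides of each identity are
holomorphic for $|q|<1$, so we assume from now on that $0<q<1$.

\section{Proof of Theorem~\ref{Th1}}\label{sec2}

Fix $0<Q<1$ and $\lambda>0$, and put
$$h(y)=(1-\lambda y)(1-y/\lambda),\qquad g(y)=\f y{h(y)}.$$
Then $g(1/y)=g(y)$ and
\begin{equation}\label{gdiff}
g(x)-g(y)=\f{(x-y)(1-xy)}{h(x)h(y)}.
\end{equation}
A \emph{state} is a tuple $\s=(x_1,x_2,x_3,x_4;c,d)$ of nonzero complex numbers with
$$x_1x_2x_3x_4=Q^2cd.$$
For $1\le i\le4$, the \emph{step} $\alpha=(i,c)$ multiplies $x_i$ and $c$ by $Q$,
and so produces a new state $\alpha\s$. We attach to it the rational functions
$$\omega_\alpha(\s)=\f{1-x_ic}{\Delta},\qquad
\rho_\alpha(\s)=-\f d{x_i}\cdot\f{h(x_i)(1-cd)\prod_{j\ne i}(1-Qc/x_j)}{\Delta},$$
where
$$\Delta=h(c)(1-d/x_i)\prod_{j\ne i}(1-x_ix_j/Q)$$
and $1\le j\le 4$ in the products. The steps $(i,d)$ and their functions are
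obtained by exchanging $c$ and $d$.

\begin{lemma}\label{L1}
For any two steps $\alpha$ and $\beta$, the expressions
$$\rho_\alpha(\s)\rho_\beta(\alpha\s)\qquad\text{and}\qquad
\omega_\alpha(\s)+\rho_\alpha(\s)\omega_\beta(\alpha\s)$$
are symmetric in $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
We may take $\s$ generic. Put $x_5=Q/c$ and $x_6=Q/d$, so that
$x_1\cdots x_6=Q^4$. For $\m\in\Z^6$ let
$$V(\m)=\f{\prod_{i=1}^6x_i^{m_i}Q^{m_i(m_i-1)/2}(\lambda x_i,x_i/\lambda;Q)_{m_i}}
{\prod_{1\le i<j\le6}(x_ix_j/Q;Q)_{m_i+m_j}},$$
where $(a;Q)_{-n}=1/(aQ^{-n};Q)_n$. If $\e_1,\ldots,\e_6$ are the unit vectors and
$y_k=x_kQ^{m_k}$, then
\begin{equation}\label{Vratio}
\f{V(\m+\e_i)}{V(\m)}=\f{y_ih(y_i)}{\Pi_i},\qquad
\Pi_i=\prod_{1\le k\le6,\ k\ne i}(1-y_iy_k/Q).
\end{equation}
Consider the graph on $\{\m\in\Z^6:\sum m_k=0\}$ with an edge from $\m$ to
$\m+\e_i-\e_j$ whenever $i\ne j$. Give this edge the weight
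$$V(\m+\e_i)\big(g(x_iQ^{m_i})-g(x_jQ^{m_j-1})\big).$$
Reversing an edge changes the sign of its weight.

We claim that the weights around any triangle add up to $0$. There are two kinds
of triangles. For one with vertices $\v-\e_i$, $\v-\e_j$, $\v-\e_k$, the three
weights share the factor $V(\v)$ and the values of $g$ cancel.

Now let the vertices be $\v+\e_i$, $\v+\e_j$, $\v+\e_k$. Form $y_l$ and $\Pi_l$ at the
point $\v$, and put $z_l=y_l/\sqrt Q$ and $Z_l=z_l+1/z_l$. Then $z_1\cdots z_6=1$.
If $\sigma_r$ is the $r$th elementary symmetric function of the $z_l$, we have
$$\prod_{l=1}^6(1-zz_l)-\prod_{l=1}^6(z-z_l)
=z^2(1-z^2)\,\ell(z+1/z),\qquad \ell(Z)=(\sigma_5-\sigma_1)Z+\sigma_2-\sigma_4.$$
Taking $z=z_i$ gives $\Pi_i=z_i^2\ell(Z_i)$. By \eqref{gdiff} and \eqref{Vratio},
the edge from $\v+\e_j$ to $\v+\e_i$ therefore has weight
$$V(\v)\f{y_iy_j(y_i-y_j)(1-y_iy_j/Q)}{\Pi_i\Pi_j}
=Q^{3/2}V(\v)\f{Z_j-Z_i}{\ell(Z_i)\ell(Z_j)}.$$
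Since $\ell$ is linear, the cyclic sum of $(Z_j-Z_i)\ell(Z_k)$ is $0$. This proves
the claim.

Identify the steps $(i,c)$ and $(i,d)$ with the vectors $\e_i-\e_5$ and
$\e_i-\e_6$. By \eqref{gdiff} and \eqref{Vratio}, we have $V(\alpha)=\rho_\alpha(\s)/Q$,
and the edge from $0$ to $\alpha$ has weight $cd\,\omega_\alpha(\s)$. Moreover,
$V(\alpha+\m)/V(\alpha)$ is the function $V(\m)$ belonging to the state $\alpha\s$,
and a step multiplies $cd$ by $Q$. So the first expression in the lemma is
$Q^2V(\alpha+\beta)$, which is symmetric. The second, multiplied by $cd$, is the
weight of the path $0\to\alpha\to\alpha+\beta$.

It remains to divide the parallelogram $0,\alpha,\alpha+\beta,\beta$ into triangles.
Let $\alpha=\e_i-\e_j$ and $\beta=\e_k-\e_l$ be distinct. If $i=k$ or $j=l$, then
$\alpha$ and $\beta$ are adjacent. Otherwise $\e_i-\e_l$ is adjacent to all four
vertices. In both cases the claim finishes the proof.
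\end{proof}

We call the numbers $x_i$, $c$, $d$, $c/x_i$, $d/x_i$ the \emph{coordinates} of
$\s$. A set of finite values of the coordinates, zero being allowed, is
\emph{regular} if none of
\begin{equation}\label{dens}
1-d/x_1,\qquad h(cQ^k),\qquad h(dQ^k),\qquad 1-x_ix_jQ^{k-1}\qquad(k\ge0,\ i<j)
\end{equation}
vanishes.

\begin{lemma}\label{L2}
There is a meromorphic function $P(\s)$, symmetric in $x_1,\ldots,x_4$ and in
$c,d$, such that for every step $\alpha$
\begin{equation}\label{rec}
P(\s)=\omega_\alpha(\s)+\rho_\alpha(\s)P(\alpha\s).
\end{equation}
It is the sum of a locally uniformly convergent series whose terms are
polynomials in the coordinates divided by products of distinct members of the
list \eqref{dens}. In particular, $P$ is holomorphic at regular states, and it is
bounded along any sequence of regular states whose coordinates have a regular limit.
\end{lemma}

\begin{proof}
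Starting from $\s$, perform the steps $(1,c),(2,d),(3,c),(4,d)$ cyclically. Let
$\s^{(k)}$ be the state after $k$ steps, let $\omega_k,\rho_k$ be the values
attached to the $k$th step, and set
$$P_k(\s)=\sum_{j=1}^k\rho_1\cdots\rho_{j-1}\omega_j,\qquad P=\lim_{k\to\infty}P_k.$$
For $k\ge2$, the factor $1-d/x_i$ or $1-c/x_i$ in the denominator at the $k$th
step cancels against the numerator of $\rho_{k-1}$. Thus the denominators are as
stated. After $k$ steps each coordinate has been multiplied by $O(Q^{k/4})$. Hence
$\omega_k\to1$ and $\rho_k=O(Q^{k/4})$, uniformly when the coordinates of $\s$ are
bounded. This gives the convergence and the last sentence of the lemma.

By Lemma~\ref{L1}, a step $\alpha$ may be moved past the first $k$ steps, so
$$P_k(\s)+\rho_1\cdots\rho_k\,\omega_\alpha(\s^{(k)})
=\omega_\alpha(\s)+\rho_\alpha(\s)P_k(\alpha\s).$$
Letting $k\to\infty$ yields \eqref{rec}.

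Finally, permute the $x_i$, or exchange $c$ and $d$, in the cycle of four steps.
The new cycle still reaches $\s^{(4k)}$ after $4k$ steps. Iterate \eqref{rec}
along it. The product of the $\rho$'s tends to $0$ and $P(\s^{(4k)})\to1$, so the
new cycle defines the same function $P$.
\end{proof}

Applying \eqref{rec} for $(1,c)$ and then for $(2,d)$ gives the \emph{double step}
\begin{equation}\label{double}
P(x_1,x_2,x_3,x_4;c,d)=\f ND+\f MD\,P(Qx_1,Qx_2,x_3,x_4;Qc,Qd),
\end{equation}
where
\begin{align*}
D&=h(c)h(d)(x_1x_2/Q;Q)_2\prod_{j=3}^4(1-x_1x_j/Q)(1-x_2x_j/Q),\\
M&=\f{x_3x_4}Q\,h(x_1)h(x_2)(cd;Q)_2\prod_{j=3}^4(1-Qc/x_j)(1-Qd/x_j),\\
(1-d/x_1)N&=(1-x_1c)h(d)(1-x_1x_2)(1-x_2x_3/Q)(1-x_2x_4/Q)\\
&\qquad-\f d{x_1}(1-x_2d)h(x_1)(1-cd)(1-Qc/x_3)(1-Qc/x_4).
\end{align*}

Define
$$L(x)=\sum_{k=0}^\infty\f{xQ^k}{(1-xQ^k)^2}.$$

\begin{lemma}\label{L3}
If $\lambda=1$ and $ab=cd$, then, as meromorphic functions,
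$$(a+b-c-d)(1-ab/Q)\,P(a,b,Q,Q;c,d)=L(a)+L(b)-L(c)-L(d).$$
\end{lemma}

\begin{proof}
Take the parameters generic and call the left side $S(a,b,c,d)$. At this state
$$\f MD=\f{Q(1-Qab)}{1-ab/Q},\qquad
\f ND=\f1{(1-d/a)(1-ab/Q)}\Big(\f{1-ac}{h(a)h(c)}-\f da\cdot\f{1-bd}{h(b)h(d)}\Big).$$
Since $a+b-c-d=(a-c)(1-d/a)$ and $-(a-c)d/a=b-d$, formulas \eqref{gdiff} and
\eqref{double} give
$$S(a,b,c,d)=g(a)+g(b)-g(c)-g(d)+S(Qa,Qb,Qc,Qd).$$
By Lemma~\ref{L2}, $S(Q^na,Q^nb,Q^nc,Q^nd)=O(Q^n)$. As $g(y)=y/(1-y)^2$, iteration
proves the lemma.
\end{proof}

All our applications follow one scheme. Let $\s_0,\s_1,\ldots$ be regular states,
each obtained from the one before by a double step and a permutation of the
$x_i$. Write $M_n,N_n,D_n$ for the values of $M,N,D$ at $\s_n$. Suppose that the
coordinates of $\s_n$ have a regular limit, and that $|M_n/D_n|\le1/2$ for large
$n$. Then
\begin{equation}\label{iter}
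P(\s_0)=\sum_{n=0}^\infty\f{M_0\cdots M_{n-1}N_n}{D_0\cdots D_n}.
\end{equation}
The condition on $M_n/D_n$ holds if the limit of $x_3x_4$ is zero or small enough,
because of the factor $x_3x_4$ in $M$. If $\lambda=1$ and $\s_0$ is
$(a,b,Q,Q;c,d)$ up to the order of the $x_i$, Lemma~\ref{L3} turns \eqref{iter} into
\begin{equation}\label{main}
(a+b-c-d)(1-ab/Q)\sum_{n=0}^\infty\f{M_0\cdots M_{n-1}N_n}{D_0\cdots D_n}
=L(a)+L(b)-L(c)-L(d).
\end{equation}
We also use \eqref{main} when $ab=Q$ and $x_1=a$. In that case $\s_0$ fails to be regular
only because $1-ab/Q=0$, and this factor is to be cancelled against the same
factor of $D_0$. To justify this, multiply \eqref{double} by $1-ab/Q$, pass to the
limit $ab\to Q$, and apply \eqref{iter} to $\s_1$. For the sequences below, the remaining
regularity conditions are immediate.

To obtain products we use a classical form of the addition formula for the
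Weierstrass function (see Bailey \cite{Ba}). With $\theta(x)=(x,Q/x;Q)_\infty$,
it reads
$$L(a)+L(Q/a)-L(c)-L(Q/c)
=\f{a\,(Q;Q)_\infty^4\,\theta(ac)\theta(c/a)}{\theta(a)^2\theta(c)^2}.$$
We need the three cases
\begin{align}
2L(q)-2L(-q)&=4q\,\f{f_4^8}{f_2^4}&&(Q=q^2),\label{P2}\\
2L(q^3)-L(q^2)-L(q^4)&=-q^2\,\f{f_1^2f_6^{12}}{f_2^4f_3^6}&&(Q=q^6),\label{P6}\\
L(q)+L(q^2)-L(-q)-L(-q^2)&=2q\,\f{f_3^3f_6^3}{f_1f_2}&&(Q=q^3).\label{P3}
\end{align}
In the rest of this section $\lambda=1$, $u=q^n$ and $w=q^{3n+2}$.

\begin{proof}[Proof of \eqref{q21}]
Take $Q=q^6$ and
$$\s_n=(qw,\ qw,\ q^4w,\ q^4w;\ w^2/q^2,\ w^2).$$
In \eqref{main} we have $(a,b,c,d)=(q^3,q^3,q^2,q^4)$, so $ab=Q$ and
$a+b-c-d=-q^2(1-q)^2$. We find
\begin{align*}
D_n&=(1-w^2/q^2)^2(1-w^2)^2(1-w^2/q^4)(1-q^2w^2)(1-w^2/q)^4,\\
M_n&=q^2w^2(1-qw)^4(1-w^4/q^2)(1-q^4w^4)(1-w)^2(1-q^2w)^2,\\
N_n&=(1-qw)(1-w^2/q)(1-w)^2E_n.
\end{align*}
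The last line comes from the polynomial identity
\begin{multline*}
(1-w^3/q)(1+w)^2(1+qw)(1-w^2/q)\\
-\f wq(1-qw)(1+w^2/q)(1-qw^3)=(1-w/q)E_n.
\end{multline*}
Hence the $n$th term on the left of \eqref{main} is
$$-q^2(1-q)^2q^{3n(n+1)}
\f{(q^3;q^3)_n^4(-q^3;q^3)_{2n}(q^4;q^3)_n^2\,E_n}
{(1+q^{3n+3})(q^2;q^6)_{n+1}^2(-q^2;q^3)_{n+1}^2(q^6;q^6)_n(q^3;q^6)_{n+1}^3}.$$
Since $(q^2;q^6)_{n+1}=(1-q)(q^4;q^3)_n(-q;q^3)_{n+1}$, this is $-q^2$ times the
summand in \eqref{q21}. Now apply \eqref{P6}.
\end{proof}

\begin{proof}[Proof of \eqref{q10} and \eqref{q11}]
Take $Q=q^2$, $0<b\le q$ and
$$\s_n=(qu,\ q^2u^2,\ q^2u,\ b;\ -qu^2,\ -bu^2).$$
Here $(a,c,d)=(q,-q,-b)$, so $a+b-c-d=2(q+b)$. We have
\begin{align*}
D_n&=(1+qu^2)^2(1+bu^2)^2(qu^3;q)_3(1-qu^2)(1-bu/q)(1-bu^2),\\
M_n&=u(b+q^3u^2)(1-qu)(1-q^2u^2)^2(1-q^4u^4)(1+bu)(qbu^4;q^2)_2,\\
(1+bu/q)N_n&=(1-q^4u^6)(1-q^3u^3)(1+bu^2)^2(1-bu^2)\\
&\qquad+\f uq(b+q^3u^2)(1-qu)(1-q^2u^2)(1+q^2bu^4)(1-qbu^4).
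\end{align*}

For $b=q$ these become
\begin{gather*}
D_n=(1-u)(1+qu^2)^4(1-qu^2)^2(qu^3;q)_3,\\
M_n=qu(1-q^2u^2)^2(1-q^4u^4)^3(1-q^2u^4),\qquad
N_n=(1-qu)(1-q^2u^4)B_n,
\end{gather*}
where we used
$$(1-q^4u^6)(1+qu^2)(1+qu+q^2u^2)+u(1-q^4u^4)(1+q^3u^4)=(1+u)B_n.$$
The $n$th term on the left of \eqref{main} is then $4q$ times the summand in
\eqref{q11}, and the right side is \eqref{P2}. This proves \eqref{q11}.

Next let $b\to0$. For small $b$, the quotients $N_n/D_n$ are uniformly bounded
and $M_n/D_n=O(b+q^n)$, so the limit may be taken term by term. At $b=0$,
\begin{gather*}
D_n=(1+qu^2)^2(1-qu^2)(qu^3;q)_3,\\
M_n=q^3u^3(1-qu)(1-q^2u^2)^2(1-q^4u^4),\qquad N_n=(1-qu)A_n.
\end{gather*}
The $n$th term on the left of \eqref{main} is now $2q$ times the summand in
\eqref{q10}. The right side is $L(q)-L(-q)=2qf_4^8/f_2^4$, which proves \eqref{q10}.
\end{proof}

\begin{proof}[Proof of \eqref{q35}]
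Take $Q=q^3$ and
$$\s_n=(qu,\ q^3u^3,\ q^2u,\ q^3u;\ -qu^3,\ -q^2u^3).$$
Now $(a,b,c,d)=(q,q^2,-q,-q^2)$, so $ab=Q$ and $a+b-c-d=2q(1+q)$. We get
\begin{align*}
D_n&=(1+qu^3)^2(1+q^2u^3)^2(qu^4;q)_4(u^2;q)_2,\\
M_n&=q^2u^2(1-qu)^2(1-q^3u^3)^2(q^3u^6;q^3)_2(-qu^2;q)_2(-q^2u^2;q)_2,\\
(1+qu^2)N_n&=(1+q^2u^4)(1+q^2u^3)^2(q^2u^4;q)_3\\
&\qquad+qu^2(1+q^5u^6)(1-qu)^2(1-q^3u^6)(-qu^2;q)_2.
\end{align*}
Taking out common factors gives $N_n=(1-qu)(1-qu^2)(1+q^2u^2)C_n$. So the $n$th
term on the left of \eqref{main} is
$$2q\cdot q^{n(n+1)}
\f{(q;q)_n^2(q^3;q^3)_n^2(q^3;q^3)_{2n}(-q;q)_{2n}(-q;q)_{2n+1}\,N_n}
{(-q,-q^2;q^3)_{n+1}^2(q;q)_{4n+4}(q;q)_{2n+1}},$$
which is $2q$ times the summand in \eqref{q35}. Now apply \eqref{P3}.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{sec3}

\begin{proof}[Proof of \eqref{q15}]
Take $\lambda=1$, $Q=q^3$, $w=q^{3n+2}$, a small $b>0$, and
$$\s_n=(qw,\ qw,\ q,\ b;\ w,\ bw/q^3).$$
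Here $(a,c,d)=(q,q^2,b/q)$. As in the proof of \eqref{q10}, the quotients
$N_n/D_n$ are uniformly bounded and $M_n/D_n=O(b+q^n)$. Thus \eqref{main} holds,
and we may let $b\to0$ term by term. In the limit,
\begin{align*}
D_n&=(1-w)^2(1-w/q)^2(1-w^2/q)(1-q^2w^2),\\
M_n&=-qw(1-qw)^4(1-q^2w)(1-w),\\
N_n&=(1-qw^2)(1-q^2w^2)(1-w/q)+\f wq(1-qw)^2(1-q^2w)=(1-qw)(1-w)H_n.
\end{align*}
Since $a-c=q(1-q)$, the $n$th term on the left of \eqref{main} is $q$ times the
summand in \eqref{q15}. The right side is $L(q)-L(q^2)$, which is $q$ times the
right side of \eqref{q15}.
\end{proof}

For \eqref{q5} we need a second evaluation of $P$.

\begin{lemma}\label{L4}
If $\lambda=Q^{1/4}$, then
$$(z-Q/z)\,P(\lambda z,\lambda Q/z,\lambda^3,\lambda^3;-\lambda,-\lambda^3)
=\f{L(z)-L(Q/z)}2.$$
\end{lemma}

\begin{proof}
Call the left side $F(z)$. The symmetry of $P$ gives $F(Q/z)=-F(z)$. By
\eqref{rec} for the step $(1,c)$,
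\begin{multline*}
F(z)=\f{(z-\lambda^2)(1+\lambda^2z)}{2(1-Q)(1-z)^2}\\
+\f{\lambda^2(1+\lambda^2)^2}2\cdot\f{(1+z)(1-\lambda^2z)(1-\lambda^2/z)}{1-z}\,
P(\lambda Qz,\lambda Q/z,\lambda^3,\lambda^3;-\lambda Q,-\lambda^3).
\end{multline*}
The second term changes sign under $z\mapsto1/z$. Hence
$F(z)+F(1/z)=z/(1-z)^2$.

The right side of the lemma satisfies the same two functional equations. So the
difference $\Phi$ of the two sides satisfies $\Phi(1/z)=-\Phi(z)=\Phi(Q/z)$.
In other words, $\Phi$ is an odd elliptic function on $\mathbb C^\times/Q^\Z$.

To locate its poles, apply Lemma~\ref{L2} with the $x_i$ in the order
$\lambda^3,\lambda^3,\lambda z,\lambda Q/z$. No member of \eqref{dens} vanishes
identically in $z$. Those that depend on $z$ are $1-zQ^k$ and $1-Q^{k+1}/z$ with $k\ge0$,
and each is listed twice. Thus $\Phi$ has at most one pole on the torus, at $z=1$,
and its order is at most $2$. As $\Phi$ is odd, the order is at most $1$.
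Therefore $\Phi$ is constant, and being odd it is $0$.
\end{proof}

\begin{proof}[Proof of \eqref{q5}]
Take $Q=q^6$, $\lambda=q^{3/2}$, $v=q^{2n}$ and
$$\s_n=(\lambda qv,\ \lambda q^3v^3,\ \lambda q^3v,\ \lambda q^5v;\
-\lambda v^3,\ -\lambda q^3v^3).$$
By Lemma~\ref{L4} with $z=q$, the right side of \eqref{q5} equals
$$q^{-1}\big(L(q)-L(q^5)\big)=2(1-q^4)P(\s_0).$$
We expand $P(\s_0)$ by \eqref{iter}, in which
\begin{align*}
D_n&=(1+v^3)(1+q^3v^3)^2(1+q^6v^3)(qv^4;q^2)_4(qv^2;q^2)_2,\\
M_n&=q^5v^2(qv,q^3v^3;q^3)_2(q^6v^6;q^6)_2(-qv^2,-q^4v^2;q^2)_2,\\
(1+q^2v^2)N_n&=(1+q^4v^4)(-q^3v^3;q^3)_2(q^3v^4;q^2)_3\\
&\qquad+q^2v^2(1+q^9v^6)(qv;q^3)_2(1-q^6v^6)(-qv^2;q^2)_2.
\end{align*}
We show that the $n$th term so obtained is the sum of the terms with indices $2n$ and $2n+1$
on the left of \eqref{q5}.

Write the $k$th summand of \eqref{q5} as $(1-q^{5k+4})t_k$. Then
$t_{k+1}/t_k=r(q^k)$, where
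$$r(v)=-q^2v\,\f{(1-qv)(1-q^3v^3)^2(1+qv^2)(1+q^4v^2)}
{(1-q^3v^2)(1-q^5v^4)(1-q^7v^4)(1+q^6v^3)}.$$
Put
$$R(v)=(1-q^2v)(1-qv^2)(1-qv^4)(1-q^3v^4)(1+v^3)(1+q^3v^3).$$
Comparing factors gives $R(1)t_0=2(1-q^4)$ and
$M_n/D_n=r(v)r(qv)R(q^2v)/R(v)$. Consequently
$$2(1-q^4)\f{M_0\cdots M_{n-1}}{D_0\cdots D_{n-1}}=R(v)\,t_{2n},$$
and it remains to prove that
\begin{equation}\label{split}
R(v)\f{N_n}{D_n}=1-q^4v^5+(1-q^9v^5)r(v).
\end{equation}
Let
$$Y=\f{q^2v(1+v)(1-qv)(1+qv^2)(1-q^3v^3)}{(1+q^2v^2)(1-q^3v^2)}.$$
The two summands of $N_n$ contribute $1-q^4v^5-Y$ and $(1-q^9v^5)r(v)+Y$,
respectively, to the left side of \eqref{split}. Indeed, after common factors are
removed, these two statements are the polynomial identities
\begin{multline*}
(1-q^4v^5)(1+q^2v^2)(1-q^3v^2)-(1-q^2v)(1-q^3v^4)(1+q^4v^4)\\
=q^2v(1+v)(1-qv)(1+qv^2)(1-q^3v^3)
\end{multline*}
and
\begin{multline*}
v(1-q^2v)(1-q^4v)(1+q^3v^2)(1+q^9v^6)\\
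+(1+q^2v^2)(1+q^4v^2)(1-q^3v^3)(1-q^9v^5)\\
=(1+v)(1+q^6v^3)(1-q^5v^4)(1-q^7v^4),
\end{multline*}
both of which follow on multiplying out. This proves \eqref{split}, and hence
\eqref{q5}.
\end{proof}

\begin{proof}[Proof of \eqref{q4} and \eqref{q3}]
For $j,k\ge0$ let
$$T(j,k)=(-1)^{j+k}q^{j^2+4jk+k^2+2j+k}\,
\f{(q;q^2)_j^3(q^2;q^2)_k^3}{(q;q^2)_{j+k+1}^3}.$$
Give the edges from $(j,k)$ to $(j+1,k)$ and to $(j,k+1)$ the weights
$$U(j,k)=(1-q^{4j+2k+2})T(j,k),\qquad W(j,k)=(1-q^{2j+4k+3})T(j,k).$$
With $x=q^{2j+1}$ and $y=q^{2k+2}$, the WZ relation
$$U(j,k)+W(j+1,k)=W(j,k)+U(j,k+1)$$
reduces to the identity
$$x(1-y)^3(1-x^2y)-y(1-x)^3(1-xy^2)=(x-y)(1-xy)^3.$$
Also $T(j,k)=O(q^{j^2+k^2})$, so the weight of a staircase of length $O(n)$ along
the line $j+k=n$ tends to $0$. Hence all infinite paths from $(0,0)$ made of the
two kinds of edges have the same total weight.

The path along $k=0$ gives the common right side of \eqref{q4} and \eqref{q3}.
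The path along $j=0$ gives the left side of \eqref{q4}. Finally, $U(j,j)$ and
$W(j+1,j)$ are the terms $n=2j$ and $n=2j+1$ on the left of \eqref{q3}, so the path
$(0,0),(1,0),(1,1),(2,1),\ldots$ gives the left side of \eqref{q3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} K. C. Au, \emph{$q$-analogues of Wilf--Zeilberger seeds and Ramanujan
$1/\pi^k$-formulas}, arXiv:2403.04555.

\bibitem{Ba} W. N. Bailey, \emph{A further note on two of Ramanujan's formulae},
Quart. J. Math. Oxford (2) \textbf{3} (1952), 158--160.

\bibitem{Ca} J. M. Campbell, \emph{The construction of $q$-analogues via
${}_3\phi_2$-series and $q$-difference equations}, arXiv:2602.14314.

\bibitem{CC} X. Chen and W. Chu, \emph{$q$-Analogues of $\pi$-related formulae from
Jackson's ${}_8\phi_7$-series via inversion approach}, arXiv:2108.12796.

\bibitem{Chu} W. Chu, \emph{Infinite series identities derived from the very
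well-poised $\Omega$-sum}, Ramanujan J. \textbf{55} (2021), 239--270.

\bibitem{CZ} W. Chu and W. Zhang, \emph{Accelerating Dougall's ${}_5F_4$-sum and
infinite series involving $\pi$}, Math. Comp. \textbf{83} (2014), 475--512.

\bibitem{Gu08} J. Guillera, \emph{Hypergeometric identities for 10 extended
Ramanujan-type series}, Ramanujan J. \textbf{15} (2008), 219--234.

\bibitem{Gu18} J. Guillera, \emph{WZ pairs and $q$-analogues of Ramanujan series for
$1/\pi$} (with an appendix by W. Zudilin), arXiv:1803.08477.

\bibitem{GR} J. Guillera and M. Rogers, \emph{Ramanujan series upside-down},
J. Aust. Math. Soc. \textbf{97} (2014), 78--106.

\bibitem{HP} Kh. Hessami Pilehrood and T. Hessami Pilehrood, \emph{A $q$-analog of
the Bailey--Borwein--Bradley identity}, J. Symbolic Comput. \textbf{46} (2011),
699--711.

\bibitem{HKS} Q.-H. Hou, C. Krattenthaler and Z.-W. Sun, \emph{On $q$-analogues of
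some series for $\pi$ and $\pi^2$}, Proc. Amer. Math. Soc. \textbf{147} (2019),
1953--1961.

\bibitem{HM} Q.-H. Hou and Y.-P. Mu, \emph{A construction method for WZ seeds},
arXiv:2604.22377.

\bibitem{HS} Q.-H. Hou and Z.-W. Sun, \emph{$q$-Analogues of some series for powers
of $\pi$}, arXiv:1808.04717.

\bibitem{Sun} Z.-W. Sun, \emph{Super congruences and Euler numbers}, Sci. China
Math. \textbf{54} (2011), 2509--2535.

\bibitem{Wei} C. Wei, \emph{$q$-Analogues of several $\pi$-formulas},
arXiv:1810.03164.

\bibitem{Z} D. Zeilberger, \emph{Closed form (pun intended!)}, Contemp. Math.
\textbf{143} (1993), 579--607.

\end{thebibliography}

\end{document}
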